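\documentclass[12pt,oneside]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A Short Construction of Left Adjoints for Generalized Multicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elmendorf attached a notion of generalized multicategory to each
$\Sigma$-free operad in $\Cat$, and showed that an explicit coequalizer gives
the free algebra on such a multicategory. We give a short, self-contained
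proof of this theorem. The elements of the coequalizer are made to act as
functions between sets, so that their composition is automatically well
defined, associative and unital. The operad action and the adjunction then
follow by direct calculation.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and constructions}

\section{Introduction}

This paper gives a short proof of the main theorem of Elmendorf's paper
\cite{E}. Let $\DD$ be a $\Sigma$-free operad of categories, with monad $\D$.
Elmendorf defines $\D$-multicategories, shows that every $\D$-algebra has an
underlying one, and constructs a left adjoint to this forgetful functor. The
morphisms of the free algebra are given by an explicit coequalizer. Two
special cases are the free strict monoidal category on a non-symmetric
multicategory and the free permutative category on a symmetric one. We prove
the whole statement, including the formula, with no further hypothesis on
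$\DD$. The theorem and the constructions are Elmendorf's; what we contribute
is the proof.

The adjunction for multicategories over a Cartesian monad goes back to Burroni
\cite{B}; see also Leinster \cite{L}. Hermida \cite{H} obtains a
2-categorical version from Kleisli objects in a bicategory of bimodules. The
permutative case is due to Elmendorf and Mandell \cite[Theorem 4.2]{EM}, and
is worked out in detail by Johnson and Yau \cite{JY}. The proof in \cite{E}
occupies twelve sections. It first builds a provisional algebra $\hat LM$,
with a unit and counit, and then shows that each piece of structure descends
to the coequalizer.

The work closest to ours is that of Weber \cite[Corollary 5.4.5]{W} and
\v{S}t\v{e}p\'an \cite[Sections 2 and 4]{S}. They compute the codescent object
of a \emph{crossed} double category as a category of \emph{corners}, composed
by means of opcartesian squares. As far as we know, neither treats
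Elmendorf's theorem, but their work suggests a second route to it. One would
show that $\D$ is Cartesian, so that Burroni's construction gives a double
category; that this double category is crossed, so that its corners form a
category; that this category is a codescent object; and that $\D$ preserves
this codescent object, so that it lifts to algebras. We borrow Burroni's
horizontal composition, and the picture of corners and squares from Weber and
\v{S}t\v{e}p\'an, but we use none of the results just mentioned.

Two devices shorten the argument. The first is van der Waerden's trick from
the theory of free products \cite{V}: rather than compose equivalence classes,
we let them act on sets and compose the resulting functions. One identity,
equation \eqref{commute} below, then yields the category structure. The second
is to define the action using an \emph{arbitrary} square with the right
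boundary, rather than a distinguished one. In \cite{S} it is deduced, after
the category has been built, that arbitrary squares commute. Starting from
arbitrary squares means that we never have to show that pasting, or an
operation of $\DD$, preserves distinguished ones. As a result we need no
provisional algebra, no crossed structure, no theorem on preservation of
colimits, and no triangle identities. The $\Sigma$-free hypothesis enters only
through Lemma \ref{free}.

As in \cite{E}, the definitions, constructions and statements come first, and
the main theorem closes the first part. The second part contains the proofs.

\section{Preliminary constructions}

Fix an operad $\DD$ in $\Cat$ such that $\Sigma_n$ acts freely on the objects,
and hence on the morphisms, of $\DD_n$ for every $n$. Its monad
$(\D,\mu,\eta)$ is given by
\[
\D\K=\coprod_{n\ge0}\DD_n\times_{\Sigma_n}\K^n .
\]
A $\D$-algebra is a small category $\C$ with equivariant, associative and
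unital action functors $\DD_n\times\C^n\to\C$, and a map of algebras is a
functor that preserves the action strictly. We regard sets as discrete
categories. For a set $X$, we write $\D_0X$ and $\D_1X$ for the sets of objects
and morphisms of $\D X$.

The letters $a,b$ denote objects of $\DD_n$, the letters $\phi,\psi$ denote
morphisms, and $w$ denotes either. An object stands for its identity wherever
a morphism is expected. We write $w(k_1,\dots,k_n)$, or briefly $w(k_i)$, for
the action on an algebra and for composition in $\DD$. We write $w\br{k_i}$
for the image of $(w,k_1,\dots,k_n)$ in $\D\K$, and $\br k$ for $\eta(k)$. Thus
the free algebra $\D\K$ has the action
\[
w\bigl(w_1\br{k_{1j}},\dots,w_n\br{k_{nj}}\bigr)=w(w_1,\dots,w_n)\br{k_{ij}},
\]
and in particular $w\br{k_i}=w(\br{k_i})$. The following lemma applies to
objects and to morphisms alike.

\begin{lemma}\label{free}
Let $F:\K\to\K'$ be a functor.
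\begin{enumerate}
\item[(a)] The objects and morphisms of $\D\K$ are the $\Sigma_n$-orbits
$w\br{k_i}$. If $w\br{k_i}=w\br{k_i'}$, then $k_i=k_i'$ for all $i$. A morphism
with source $a\br{k_i}$ is uniquely of the form $\phi\br{\sigma_i}$, where
$\phi$ has source $a$ and $\sigma_i$ has source $k_i$; likewise for targets.
\item[(b)] If $\D F(k)=w\br{v_i}$ with $v_i$ in $\K'$, then $k=w\br{k_i}$ for
unique $k_i$ in $\K$, and $Fk_i=v_i$.
\item[(c)] If $\D F(k)=w(v_i)$ with $v_i$ in $\D\K'$, then there are unique
$k_i$ in $\D\K$ with $k=w(k_i)$ and $\D F(k_i)=v_i$.
\end{enumerate}
\end{lemma}

\section{$\D$-multicategories and their squares}

We state Elmendorf's definition in terms of elements.

\begin{definition}\label{multi}
A \emph{$\D$-multicategory} $M$ has a set $M_0$ of objects, a set $M_1$ of
morphisms, and the following structure.
\begin{enumerate}
\item[(i)] Functions $S:M_1\to\D_0M_0$, $T:M_1\to M_0$ and $I:M_0\to M_1$, with
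$SIx=\br x$ and $TIx=x$.
\item[(ii)] A unital and associative right action of $\D M_0$ on $M_1$. It
assigns to $e\in M_1$ and $\alpha:x\to Se$ an element $e\cdot\alpha$ with
$S(e\cdot\alpha)=x$ and $T(e\cdot\alpha)=Te$.
\end{enumerate}
Let $\E$ be the category of elements of this action: its objects are the
elements of $M_1$, and it has a morphism $e\cdot\alpha\to e$ for each pair
$(e,\alpha)$. Then $S$ and $T$ extend to functors on $\E$, with $S$ sending
this morphism to $\alpha$. We obtain maps of algebras
\[
d=\mu\circ\D S,\ \ c=\D T\ :\ \D\E\to\D M_0,
\qquad \iota=\D I:\D M_0\to\D\E,
\]
with $d\iota=c\iota=\id$. Explicitly, $d(w\br{k_i})=w(Sk_i)$ and
$c(w\br{k_i})=w\br{Tk_i}$.
\begin{enumerate}
\item[(iii)] A composite $\gamma(e,f)\in M_1$ for each $e\in M_1$ and
$f\in\D_0M_1$ with $Se=cf$. It satisfies $S\gamma(e,f)=df$ and
$T\gamma(e,f)=Te$.
\end{enumerate}
There are three axioms:
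\begin{gather}
\gamma(ITe,\br e)=e=\gamma(e,\iota Se),\label{unit}\\
\gamma\bigl(\gamma(e,a\br{e_i}),a(f_i)\bigr)
 =\gamma\bigl(e,a\br{\gamma(e_i,f_i)}\bigr),\label{assoc}\\
\gamma(e\cdot c\sigma,f)=\gamma(e,f')\cdot d\sigma.\label{equiv}
\end{gather}
In \eqref{assoc} we assume $Se=a\br{Te_i}$ and $Se_i=cf_i$. In \eqref{equiv},
$\sigma:f\to f'$ is a morphism of $\D\E$ and $Se=cf'$. A \emph{map} of
$\D$-multicategories is a pair of functions, on objects and on morphisms, that
preserves (i)--(iii).
\end{definition}

In \cite{E} the category acting on $M_1$ is $\D(*)$, and \eqref{equiv} is
replaced by the condition that $\gamma$ be a map of presheaves over
$\mu:\D^2(*)\to\D(*)$. The difference is only one of notation.

\begin{proposition}\label{same}
Definition \ref{multi} is equivalent to the definition in
\cite[Section 3]{E}.
\end{proposition}

For the Barratt-Eccles operad, $\D M_0$ consists of lists and their
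permutations. A morphism $\sigma$ of $\D\E$ permutes blocks of inputs and also
the inputs within each block, so \eqref{equiv} combines the two usual
equivariance axioms for a symmetric multicategory.

We call the morphisms of $\D M_0$ \emph{vertical arrows}, the objects of
$\D\E$ \emph{horizontal arrows}, and the morphisms $\sigma:f\to f'$ of $\D\E$
\emph{squares}:
\[
\xymatrix@C+15pt{
df\ar[r]^-{f}\ar[d]_-{d\sigma}\ar@{}[dr]|-{\sigma}&cf\ar[d]^-{c\sigma}\\
df'\ar[r]_-{f'}&cf'.}
\]
A square is \emph{special} if its right side $c\sigma$ is an identity.

Let $g=a\br{e_i}$ and $f$ be horizontal arrows with $cf=dg=a(Se_i)$. By Lemma
\ref{free}(c), $f=a(f_i)$ for unique $f_i$ with $cf_i=Se_i$. We put
\[
g\odot f=a\br{\gamma(e_i,f_i)}.
\]
Another representative of $g$ permutes the $e_i$ and the $f_i$ in the same way,
and so gives the same result. Note that $d(g\odot f)=df$ and $c(g\odot f)=cg$.

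\begin{lemma}\label{squares}
Let $M$ be a $\D$-multicategory.
\begin{enumerate}
\item[(a)] The horizontal arrows form a category under $\odot$, with
identities $\iota x$. If $cf_i=dg_i$ for all $i$, then
$a(g_i)\odot a(f_i)=a(g_i\odot f_i)$.
\item[(b)] If $\rho:g\to g'$ and $\sigma:f\to f'$ are squares with
$c\sigma=d\rho$, then there is a square $g\odot f\to g'\odot f'$ with left side
$d\sigma$ and right side $c\rho$.
\item[(c)] Let $f$ be horizontal, and let $\beta$ be vertical with source $cf$.
There is a square $\sigma_0$ out of $f$ with right side $\beta$, such that every
square out of $f$ with right side $\beta$ is $\tau\circ\sigma_0$ for some
special $\tau$. The special squares are exactly those of the form
$a\br{\tau_i}$.
\end{enumerate}
\end{lemma}

\section{The underlying $\D$-multicategory}

We first describe what will turn out to be the maps into an underlying
multicategory. Let $\C$ be a $\D$-algebra, and suppose given an object $Fx$ of
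$\C$ for each $x\in M_0$ and a morphism $Fe$ for each $e\in M_1$. The rule
\[
F(w\br{k_i})=w(Fk_i)
\]
extends the first assignment to an algebra map $\D M_0\to\C$, and the second
to all horizontal arrows, where it commutes with the operations $a(-)$. We call
$F$ a \emph{representation} of $M$ in $\C$ if $Fe$ is a morphism
$F(Se)\to F(Te)$ for each $e$, and
\begin{equation}\label{rep}
F(e\cdot\alpha)=Fe\circ F\alpha,\qquad F(Ix)=1,\qquad
F\gamma(e,f)=Fe\circ Ff.
\end{equation}

Now we recall $U\C$ from \cite[Section 4]{E}. Its set of objects is the set
$\C_0$ of objects of $\C$. Let $\kappa:\D\C_0\to\C$ be the algebra map that
extends the inclusion of $\C_0$. A morphism of $U\C$ is a pair $e=(x,u)$, where
$x\in\D_0\C_0$ and $u:\kappa x\to y$ is a morphism of $\C$. We put $Se=x$,
$Te=y$ and $\kappa e=u$, and extend $\kappa$ to horizontal arrows as above. The
remaining structure is the one that makes $\kappa$ satisfy \eqref{rep}:
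\[
(x,u)\cdot\alpha=(x',u\circ\kappa\alpha),\qquad Iy=(\br y,1_y),\qquad
\gamma((x,u),f)=(df,u\circ\kappa f),
\]
where $\alpha:x'\to x$. An algebra map $G$ acts by
$(x,u)\mapsto(\D G(x),Gu)$.

\begin{proposition}\label{underlying}
This defines a functor $U$ from $\D$-algebras to $\D$-multicategories.
Composition with $\kappa$ is a bijection, natural in $\C$, from maps
$M\to U\C$ to representations of $M$ in $\C$.
\end{proposition}

\section{The left adjoint}

A \emph{corner} from $x$ to $y$ is a pair $(f,\alpha)$, where $f$ is a
horizontal arrow with $cf=y$ and $\alpha:x\to df$ is vertical. Let $LM_1$ be the
set of corners modulo the equivalence relation generated by
\[
(a\br{e_i\cdot\alpha_i},\alpha)\sim(a\br{e_i},a(\alpha_i)\circ\alpha).
\]
By Lemma \ref{free}(b), the elements of
$\D_0M_1\times_{\D_0\D_0M_0}\D_0\D_1M_0$ are the pairs
$(a\br{e_i},a\br{\alpha_i})$ in which $\alpha_i$ has target $Se_i$. So $LM_1$
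is precisely the coequalizer of
\[
\D_0M_1\times_{\D_0\D_0M_0}\D_0\D_1M_0\times_{\D_0M_0}\D_1M_0
\ \rightrightarrows\ \D_0M_1\times_{\D_0M_0}\D_1M_0
\]
defined in \cite[Section 6]{E}. For the Barratt-Eccles operad, a corner is a
permutation followed by a list of morphisms of $M$, and the relation lets a
permutation within one block be absorbed by the corresponding morphism.

Write $[f,\alpha]$ for the class of a corner. By the last sentence of Lemma
\ref{squares}(c), the generating relations are
\begin{equation}\label{relation}
[f,\alpha]=[f',d\tau\circ\alpha]\qquad\text{for $\tau:f\to f'$ special.}
\end{equation}
Equivalent corners have the same source and target. We can now state the main
theorem.

\begin{theorem}[{Elmendorf \cite[Theorem 6.1]{E}}]\label{main}
Let $\DD$ be a $\Sigma$-free operad in $\Cat$ and $M$ a $\D$-multicategory.
There is a $\D$-algebra $LM$ with objects $\D_0M_0$, morphisms $LM_1$ and
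identities $[\iota x,1]$. Its composition is
\begin{equation}\label{compose}
[g,\beta]\circ[f,\alpha]=[g\odot f',d\sigma\circ\alpha],
\end{equation}
where $\sigma:f\to f'$ is any square with $c\sigma=\beta$. The action of $\DD$
is the free one on objects, and on morphisms it is
\begin{equation}\label{act}
\phi([f_i,\alpha_i])=[b(f_i),\phi(\alpha_i)]\qquad\text{for }\phi:a\to b.
\end{equation}
The construction $L$ is left adjoint to $U$, and the unit corresponds to the
representation $Jx=\br x$, $Je=[\br e,1]$.
\end{theorem}

With $\sigma$ the square $\sigma_0$ constructed in Section \ref{squareproofs},
\eqref{compose} is the composition of \cite[Section 5]{E}, and \eqref{act} is
the action of \cite[Section 11]{E}. So $LM$ is the same algebra as in
\cite{E}. (The words ``algebra'' and ``multicategory'' are interchanged in the
printed statement there.)

\part{Proofs}

\section{Consequences of $\Sigma$-freeness}

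\begin{proof}[Proof of Lemma \ref{free}]
The group $\Sigma_n$ acts freely on the objects of $\DD_n\times\K^n$. Hence an
orbit of morphisms has exactly one member starting at each object in the orbit
of its source, and likewise for targets. It follows that orbits can be composed
unambiguously, and that they form the quotient category. Freeness on $\DD_n$
shows that an orbit has at most one member with a given first coordinate. This
proves (a).

In (b), the first coordinates of the representatives of $k$ run through the
orbit of $w$. So $k=w\br{k_i}$ for some $k_i$, and (a) gives the rest.

For (c), write $v_i=w_i\br{v_{ij}}$, so that
$\D F(k)=w(w_1,\dots,w_n)\br{v_{ij}}$. By (b), we have
$k=w(w_1,\dots,w_n)\br{k_{ij}}$ with $Fk_{ij}=v_{ij}$, and
$k_i=w_i\br{k_{ij}}$ is a solution. By (b) again, any solution has the form
$w_i\br{k'_{ij}}$, and then $k'_{ij}=k_{ij}$ by (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{same}]
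By Lemma \ref{free}(a), $\D$ preserves discrete fibrations (the target covers
of \cite{E}), since a morphism with given target lifts uniquely, one coordinate
at a time. In particular $\D M_0\to\D(*)$ is a discrete fibration. Thus
morphisms of $\D M_0$ into $Se$ correspond bijectively to morphisms of $\D(*)$
into the image of $Se$. So an action of $\D(*)$ on $M_1$ for which $S$ is a
presheaf map is the same as an action of $\D M_0$, and both have category of
elements $\E$. The presheaf condition on $T$ says that $T(e\cdot\alpha)=Te$,
and the one on $I$ follows from $SIx=\br x$.

In \cite{E}, $\D_0M_1$ is the presheaf given by the discrete fibration
$\D\E\to\D^2(*)$, and composable pairs carry the pullback action. So a morphism
$k$ of $\D^2(*)$ acts on $(e,f')$ by lifting to a square $\sigma:f\to f'$, and
the result is $(e\cdot c\sigma,f)$. Every square into $f'$ is such a lift.
Meanwhile $\mu(k)$ is the image of $d\sigma$ in $\D(*)$, so it acts on
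$\gamma(e,f')$ as $d\sigma$ does. Hence $\gamma$ is a map of presheaves over
$\mu$ exactly when \eqref{equiv} holds. Finally, the unit diagram of \cite{E}
evaluated at $e$ is \eqref{unit}, and the associativity diagram evaluated at a
general element $((e,a\br{e_i}),a\br{(e_i,f_i)})$ is \eqref{assoc}.
\end{proof}

\section{Squares: proofs}\label{squareproofs}

\begin{proof}[Proof of Lemma \ref{squares}]
(a) Write $g_i=a_i\br{e_{ij}}$ and $f_i=a_i(f_{ij})$ with $cf_{ij}=Se_{ij}$.
Both sides of the asserted formula are then
$a(a_1,\dots,a_n)\br{\gamma(e_{ij},f_{ij})}$.

Let $h,g,f$ be composable, with $h=a\br{e_i}$. Applying Lemma \ref{free}(c) to
$g$ and then to $f$, we get $g=a(g_i)$ and $f=a(f_i)$, with each triple
$\br{e_i},g_i,f_i$ composable. The formula therefore reduces associativity to
the case $h=\br e$, which is \eqref{assoc}. It reduces the unit laws for $h$ to
\eqref{unit}, since $\iota ch=a\br{ITe_i}$ and $\iota dh=a(\iota Se_i)$.

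(b) Write $\rho=\phi\br{\rho_i}$, with $\phi:a\to b$ and
$\rho_i:e_i\cdot\alpha_i\to e_i$. Then $c\sigma=\phi(\alpha_i)$, so Lemma
\ref{free}(c) gives $\sigma=\phi(\sigma_i)$, with $\sigma_i:f_i\to f_i'$ and
$c\sigma_i=\alpha_i$. In particular $f=a(f_i)$ and $f'=b(f_i')$. By
\eqref{equiv}, $\E$ has morphisms
\[
\theta_i:\gamma(e_i\cdot\alpha_i,f_i)\to\gamma(e_i,f_i')
\]
with $S\theta_i=d\sigma_i$. The square $\phi\br{\theta_i}$ goes from $g\odot f$
to $g'\odot f'$, and its sides are $\phi(d\sigma_i)=d\sigma$ and
$\phi\br{Te_i}=c\rho$.

(c) Write $f=a\br{e_i}$. Since $M_0$ is discrete, Lemma \ref{free}(a) gives
$\beta=\phi\br{Te_i}$ for a unique $\phi:a\to b$. Put $\sigma_0=\phi\br{e_i}$.
Any square out of $f$ is $\psi\br{\tau_i}$, where $\psi$ has source $a$ and
$\tau_i$ has source $e_i$. Its right side is $\psi\br{Te_i}$, which equals
$\beta$ exactly when $\psi=\phi$. In that case the square is
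$b\br{\tau_i}\circ\sigma_0$, and $b\br{\tau_i}$ is special. Taking $\beta$ to be
an identity gives the last statement.
\end{proof}

\section{The underlying $\D$-multicategory: proofs}

The next lemma uses only the structure (i)--(iii) of Definition \ref{multi} and
not the three axioms, so we may apply it to $\kappa$.

\begin{lemma}\label{extend}
A representation $F$ satisfies
\[
F(\iota x)=1,\qquad F(g\odot f)=Fg\circ Ff,\qquad
F(c\sigma)\circ Ff=Ff'\circ F(d\sigma)
\]
for all $x\in\D_0M_0$, all composable $g,f$, and all squares $\sigma:f\to f'$.
\end{lemma}

\begin{proof}
We use \eqref{rep} and the functoriality of $\DD_n\times\C^n\to\C$. First,
$F(a\br{Ix_i})=a(1,\dots,1)=1$. Next, if $g=a\br{e_i}$ and $f=a(f_i)$ with
$cf_i=Se_i$, then both sides of the second equation are $a(Fe_i\circ Ff_i)$.
Finally, if $\sigma=\phi\br{\sigma_i}$ with $\sigma_i:e_i\cdot\alpha_i\to e_i$,
then both sides of the third are $\phi(Fe_i\circ F\alpha_i)$.
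\end{proof}

\begin{proof}[Proof of Proposition \ref{underlying}]
The data of $U\C$ satisfy (i)--(iii) by construction, since $\kappa$ is a
functor on $\D\C_0$. A morphism of $U\C$ is determined by its images under $S$
and $\kappa$, and the two sides of each axiom have the same image under $S$.
Under $\kappa$, with $g=a\br{e_i}$ and $f=a(f_i)$ in \eqref{assoc}, the axioms
become
\begin{gather*}
1\circ\kappa e=\kappa e=\kappa e\circ\kappa(\iota Se),\\
\kappa e\circ\kappa g\circ\kappa f=\kappa e\circ\kappa(g\odot f),\\
\kappa e\circ\kappa(c\sigma)\circ\kappa f
 =\kappa e\circ\kappa f'\circ\kappa(d\sigma).
\end{gather*}
These hold by Lemma \ref{extend}, so $U\C$ is a $\D$-multicategory. Its
structure is defined by composition and the action in $\C$, which algebra maps
preserve, so $U$ is a functor.

A pair of functions $M\to U\C$ that preserves $S$ and $T$ has the form
$x\mapsto Fx$ and $e\mapsto(\D F(Se),Fe)$, with $Fe:F(Se)\to F(Te)$. The
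conditions that it preserve the action, $I$ and $\gamma$ hold automatically in
the first coordinate, and in the second they are the equations \eqref{rep}.
The bijection is natural because $\kappa\circ UG=G\circ\kappa$.
\end{proof}

\section{The left adjoint: category structure}

We now begin the proof of Theorem \ref{main}. For $y\in\D_0M_0$, let $P_y$ be
the set of classes of corners with target $y$. A horizontal arrow $g$ or a
vertical arrow $\beta$ from $y$ to $z$ acts as a function $P_y\to P_z$ by
\[
g_*[f,\alpha]=[g\odot f,\alpha],\qquad
\beta_*[f,\alpha]=[f',d\sigma\circ\alpha],
\]
where $\sigma:f\to f'$ is any square with $c\sigma=\beta$.

\begin{lemma}\label{operators}
These functions are well defined, and are functorial in $g$ and in $\beta$. For
every square $\rho:g\to g'$,
\begin{equation}\label{commute}
(c\rho)_*\,g_*=g'_*\,(d\rho)_*.
\end{equation}
\end{lemma}

\begin{proof}
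A square $\sigma$ exists by Lemma \ref{squares}(c). Any choice is
$\tau\circ\sigma_0$ with $\tau$ special, so by \eqref{relation} it gives the
same class as $\sigma_0$.

To see that the functions respect \eqref{relation}, let $\tau:f_1\to f$ be
special, relating $(f_1,\alpha)$ to $(f,d\tau\circ\alpha)$. Lemma
\ref{squares}(b), applied to $1_g$ and $\tau$, gives a special square
$g\odot f_1\to g\odot f$ with left side $d\tau$. So $g_*$ takes the same value
on both corners. So does $\beta_*$, because if $\sigma$ serves for $f$, then
$\sigma\circ\tau$ serves for $f_1$.

Functoriality in $g$ follows from Lemma \ref{squares}(a). Functoriality in
$\beta$ follows by choosing identity squares for identities and composite
squares for composites.

For \eqref{commute}, take $[f,\alpha]\in P_{dg}$ and choose $\sigma:f\to f'$
with $c\sigma=d\rho$. The right side sends $[f,\alpha]$ to
$[g'\odot f',d\sigma\circ\alpha]$. So does the left side, if we compute
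$(c\rho)_*[g\odot f,\alpha]$ with the square given by Lemma \ref{squares}(b).
\end{proof}

For a class $u=[g,\beta]$ from $x$ to $y$, put
\[
u_*=g_*\beta_*:P_x\to P_y.
\]
This depends only on $u$, by \eqref{commute} for special $\rho$. Conversely,
$u_*$ determines $u$. Indeed, the square $\iota\beta$ has both sides equal to
$\beta$, so
\[
u_*[\iota x,1]=g_*[\iota dg,\beta]=[g,\beta]=u.
\]
The function $[\iota x,1]_*$ is the identity of $P_x$. If $\sigma:f\to f'$ is
any square with $c\sigma=\beta$, then \eqref{commute} gives
\[
g_*\beta_*f_*\alpha_*=g_*f'_*(d\sigma)_*\alpha_*
=(g\odot f')_*(d\sigma\circ\alpha)_*.
\]
So the functions $u_*$ include the identities and are closed under composition.
They therefore form a category with objects $\D_0M_0$. Identifying $u$ with
$u_*$, we obtain the category $LM$, with composition \eqref{compose}.

\section{The left adjoint: $\D$-algebra structure}

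Formula \eqref{act} respects \eqref{relation}. Indeed, if the squares
$\tau_i:f_i\to f_i'$ are special, then so is $b(\tau_i):b(f_i)\to b(f_i')$, and
\[
d(b(\tau_i))\circ\phi(\alpha_i)=\phi(d\tau_i\circ\alpha_i).
\]
The formula preserves identities because $\iota$ is a map of algebras. To see
that it preserves composition, take $\phi:a\to b$ and $\psi:b\to b'$, composable
classes $[g_i,\beta_i]$ and $[f_i,\alpha_i]$, and squares
$\sigma_i:f_i\to f_i'$ with $c\sigma_i=\beta_i$. The square
$\psi(\sigma_i):b(f_i)\to b'(f_i')$ has right side $\psi(\beta_i)$, so we may
use it in \eqref{compose}. With Lemma \ref{squares}(a), this gives
\begin{align*}
\psi([g_i,\beta_i])\circ\phi([f_i,\alpha_i])
&=[\,b'(g_i)\odot b'(f_i'),\ \psi(d\sigma_i)\circ\phi(\alpha_i)\,]\\
&=[\,b'(g_i\odot f_i'),\ (\psi\circ\phi)(d\sigma_i\circ\alpha_i)\,]\\
&=(\psi\circ\phi)([g_i,\beta_i]\circ[f_i,\alpha_i]).
\end{align*}
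We thus have functors $\DD_n\times(LM)^n\to LM$. They are equivariant,
associative and unital, because the two coordinates of \eqref{act} are given by
the actions on the free algebras $\D\E$ and $\D M_0$. Hence $LM$ is a
$\D$-algebra.

\section{The adjunction}

Let $Jx=\br x$ and $Je=[\br e,1]$. By \eqref{act}, the extension of $J$ is the
identity on $\D_0M_0$, and on vertical and horizontal arrows it is
\[
J\alpha=[\iota y,\alpha]\quad\text{for }\alpha:x\to y,\qquad Jf=[f,1].
\]
These classes act as $\alpha_*$ and $f_*$, so $[f,\alpha]=Jf\circ J\alpha$ and
$Jg\circ Jf=J(g\odot f)$. Since also $[\br{e\cdot\alpha},1]=[\br e,\alpha]$ by
\eqref{relation}, and $J(Ix)=[\iota\br x,1]$, the equations \eqref{rep} hold.
So $J$ is a representation of $M$ in $LM$.

By Proposition \ref{underlying}, it remains to show that each representation
$F$ of $M$ in an algebra $\C$ is $G\circ J$ for a unique algebra map
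$G:LM\to\C$. Such a map commutes with the extensions of $J$ and $F$, so it must
be given by
\[
Gx=Fx,\qquad G[f,\alpha]=Ff\circ F\alpha.
\]
Take this as the definition of $G$. By Lemma \ref{extend} it respects
\eqref{relation} and preserves identities. By the same lemma it preserves the
composition \eqref{compose}:
\[
Fg\circ F\beta\circ Ff\circ F\alpha
=Fg\circ Ff'\circ F(d\sigma)\circ F\alpha
=F(g\odot f')\circ F(d\sigma\circ\alpha).
\]
It preserves the action on objects because $F$ does, and on morphisms because
\[
G[b(f_i),\phi(\alpha_i)]=b(Ff_i)\circ\phi(F\alpha_i)
=\phi(Ff_i\circ F\alpha_i).
\]
Finally, $G\circ J=F$ by construction. So the map $M\to ULM$ corresponding to
$J$ is universal from $M$ to $U$. This makes $L$ a functor left adjoint to $U$,
and completes the proof of Theorem \ref{main}. \qed

\end{document}
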